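\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\newcommand{\ch}{\operatorname{ch}}

\title{A tight density bound for 5-planar drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-planar if it can be drawn with at most $k$ crossings on each edge. For $k\le4$, the maximum number of edges of such a graph on $n$ vertices is known up to an additive constant. For $k=5$, the best upper bound so far is $7(n-2)$, proved by B\"ungener, Franz, Kaufmann and Pfister for simple drawings.

We show that every $5$-planar graph has at most $6.4(n-2)$ edges, with no assumption on the drawing. The bound also holds for non-homotopic multigraphs, where it is attained for infinitely many $n$. It implies the tight bound $3.7n-6.4$ for outer $5$-planar graphs. We further construct simple $5$-planar graphs with $6.3n-O(1)$ edges, which refutes the suspected maximum of $6.2n-O(1)$. The proof of the upper bound combines discharging with cut-and-paste operations on punctured surfaces.
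\end{abstract}

\section{Introduction}

A drawing of a graph is \emph{$k$-planar} if each edge has at most $k$ crossings, and a graph is $k$-planar if it has such a drawing. A basic question about these classes concerns their \emph{edge density}, the largest possible number of edges on $n$ vertices. For $k=1,2,3,4$ the upper bounds are $4(n-2)$~\cite{BSW}, $5(n-2)$~\cite{PT}, $5.5(n-2)$~\cite{PRTT} and $6(n-2)$~\cite{Ack}. All four are tight up to an additive constant. B\"ungener~\cite{Bue} shortened the proof for $k=4$ and extended it to multigraphs.

The case $k=5$ was taken up by B\"ungener, Franz, Kaufmann and Pfister~\cite{BFKP}. They proved the bound $7(n-2)$ for \emph{simple} drawings, in which two edges share at most one point, and the bound $4n-9$ for outer $5$-planar graphs. Their constructions have $6.2n-O(1)$ edges for simple graphs, $6.4n-O(1)$ edges for non-homotopic multigraphs, and $3.7n-6.4$ edges in the outer case. They suspected that $6.2n-O(1)$ is the maximum for simple graphs, and asked for an extension of their technique to non-simple drawings and graphs. For arbitrary $5$-planar drawings of simple graphs, the best bound we know of is about $8.11n$. It follows from Hungerl\"ander's recent crossing lemma~\cite[Corollary~6]{Hun}.

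\textbf{Our contribution.}
In Section~\ref{sec:general} we prove that a non-homotopic $5$-planar multigraph has at most $6.4(n-2)$ edges. This covers all $5$-planar graphs, and it is the exact maximum for multigraphs whenever $n\equiv2\pmod{10}$. In Section~\ref{sec:lower} we give the matching construction, and also simple graphs with $6.3n-O(1)$ edges. For simple graphs we do not determine the leading constant; it lies between $6.3$ and $6.4$. In Section~\ref{sec:appl} we derive the tight bound for outer $5$-planar graphs and a linear bound on the crossing number.

Following~\cite{BFKP}, which builds on~\cite{Abr}, we treat the hexagon spanned by three pairwise crossing edges separately. Such hexagons are also redrawn in~\cite{Bue}. Our charges go back to Ackerman and Tardos~\cite{AT}, wedges to Ackerman~\cite{Ack}, and our first two discharging steps adapt those of~\cite{BFKP}. The new idea is to prove the bound on all punctured surfaces at once. We may then cut out a hexagon and glue copies of the rest together, so that some of the severed edges are saved. Geodesic representatives of arcs were used for a different extremal problem by Przytycki~\cite{Prz}; see~\cite{HP} for the connection between arc systems and multigraphs.

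\section{Preliminaries}\label{sec:prelim}

We draw on the sphere and assume $n\ge3$. Adjacent edges may cross, two edges may cross repeatedly, and a self-crossing counts twice. A drawing of a multigraph is \emph{non-homotopic} if, in the sphere minus the vertices, no two edges are homotopic and no loop can be contracted into its vertex. Every drawing of a simple graph is non-homotopic. A drawing is \emph{outer} if all vertices lie on the boundary of a disk that contains all edges.

\textbf{Arc systems.}
A \emph{surface} $\Sigma$ is a closed surface, not necessarily connected or orientable, from which finitely many \emph{punctures} are removed. Each component must have a puncture and negative Euler characteristic. Every triangulation whose vertices are the punctures has $t=-2\chi(\Sigma)$ triangles and $3t/2$ arcs. We call $t$ the \emph{area}. A \emph{system} is a set of $m$ essential, pairwise non-homotopic arcs between punctures of $\Sigma$. Its \emph{excess} is
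\[\xi=100\,m-320\,t.\]
The sphere with $n$ punctures has $t=2n-4$, so there $\xi\le0$ means $m\le6.4(n-2)$.

We use standard facts from hyperbolic geometry~\cite{FM}. Give $\Sigma$ a complete hyperbolic metric of finite area, and replace each arc by the unique geodesic homotopic to it. In the Klein model, the universal cover of a component is a disk. The punctures lift to points of its boundary, which we call \emph{vertices}. The arcs lift to straight chords, which we call \emph{edges}. Different edges have different pairs of ends, and two edges cross exactly if their ends alternate. The deck group is a free group and acts freely on the edges, with one orbit per arc. We always argue in this infinite convex drawing, and we count configurations up to deck transformations.

A system is \emph{$5$-planar} if each edge is crossed by at most five edges. Curves with alternating ends must meet. Hence essential, pairwise non-homotopic curves with at most five crossings each define a $5$-planar system. A \emph{triple} is a set of three pairwise crossing edges, and a system without triples is \emph{quasi-planar}. The \emph{distance} of two edges is their distance in the graph that joins crossing edges.

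\begin{lemma}\label{lem:cover}
For every $5$-planar system and every $r$ there is a finite cover in which no two edges at distance at most $r$ lie in the same orbit. Moreover, $m\le9t$.
\end{lemma}
\begin{proof}
Fix one edge from each orbit. Only finitely many nontrivial deck transformations move one of these edges by distance at most $r$. Free groups are residually finite~\cite{LS}, so some normal subgroup of finite index avoids them all. Do this for each component, and take copies to make the degrees equal. A cover multiplies $m$ and $t$ by its degree.

For $r=1$, the arcs in the cover are simple and each meets at most five others. So they split into six classes of disjoint arcs, each of size at most $3t/2$.
\end{proof}

\section{Dense 5-planar graphs}\label{sec:lower}

Let $K$ be the convex heptagon with corners $0,\dots,6$ and all diagonals except $03$ and $04$. Of its twelve diagonals, $14$ and $36$ have five crossings and the others have at most four. A segment from corner $6$ to the side $01$ crosses only $02$ and $05$, so it can be added. We call it the \emph{port} of $K$.

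The following bounds are due to~\cite{BFKP}, where a dodecagon with $26$ chords was found by computer. We include an explicit one.

\begin{theorem}\label{thm:multi}
For $n=10x+2$ with $x\ge1$, there are outer $5$-planar graphs with $3.7n-6.4$ edges and non-homotopic $5$-planar multigraphs with $6.4(n-2)$ edges.
\end{theorem}
\begin{proof}
Glue two copies of $K$ along the side $01$ and join their ports to one edge, which has $2+1+2$ crossings. This gives a dodecagon with $26$ chords. Gluing $x$ dodecagons along sides gives an outer drawing with $37x+1$ edges. Reflecting all chords to the outside gives $2(37x+1)-n=64x$ edges.
\end{proof}

\begin{theorem}\label{thm:simple}
There are simple graphs with $n$ vertices and $6.3n-O(1)$ edges that have simple $5$-planar drawings.
\end{theorem}
\begin{proof}
We build a tile from five polygons, glued along equally named sides. The first is a hexagon $x_0\dots x_5$ with all diagonals except $x_1x_5$. The second is a triangle $x_2x_3y$. The other three are copies of $K$ whose corners $0,\dots,6$ are
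\[(x_2,x_1,p_2,p_3,p_4,z,y),\qquad(x_3,y,z,q_3,q_4,q_5,q_6),\qquad(x_4,x_5,r_2,r_3,r_4,r_5,r_6).\]
We add four edges, the first three of which use the three ports:
\begin{itemize}
\item $x_0y$, crossing $x_1x_3,\ x_1x_4,\ x_1x_2,\ x_2p_2,\ x_2z$;
\item $x_0r_6$, crossing $x_5x_3,\ x_5x_2,\ x_4x_5,\ x_4r_2,\ x_4r_5$;
\item $x_2q_6$, crossing $yx_4,\ x_3y,\ x_3z,\ x_3q_5$;
\item $yx_4$, crossing $x_2q_6,\ x_2x_3,\ x_3x_1,\ x_3x_0,\ x_3x_5$.
\end{itemize}
Before this addition, $x_1x_3$, $x_3x_5$ and $x_0x_3$ have three crossings, while $x_1x_4$ and $x_2x_5$ have four. So the tile is a simple $5$-planar drawing of a simple graph. It has the two inner vertices $x_2,y$ and $8+36+6+4=54$ inner edges. Its boundary has $18$ edges and consists of the paths
\begin{align*}
Q_1&=r_6r_5r_4r_3r_2,& Q_2&=p_2p_3p_4,& Q_3&=q_3q_4q_5q_6,\\
P_1&=r_2x_5x_0x_1p_2,& P_2&=p_4zq_3,& P_3&=q_6x_3x_4r_6.
\end{align*}
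Each $P_i$ has the same length as $Q_i$ and is an induced path of the tile.

Shape the tile as a regular hexagon with sides $Q_1,P_1,Q_2,P_2,Q_3,P_3$, each subdivided evenly. The rotations by $120^\circ$ about $r_2$, $p_4$ and $q_6$ generate a tiling of the plane. In it, every side is a path $P_i$ of one tile and the path $Q_i$ of the other. Since $P_i$ is induced, no parallel edges arise. Per tile there are $54+9=63$ edges and $2+\frac{12}{2}+\frac63=10$ vertices. Roll the tiling into a cylinder of large fixed circumference and keep a finite band of it. Its two ends cost $O(1)$ edges.
\end{proof}

\section{General 5-planar graphs}\label{sec:general}

\begin{theorem}\label{thm:main}
Every $5$-planar system has $\xi\le0$. In particular, every $5$-planar graph and every non-homotopic $5$-planar multigraph on $n\ge3$ vertices has at most $6.4(n-2)$ edges.
\end{theorem}

We show that two configurations, triples and \emph{kites}, can be cut out so that the area decreases and the excess does not. They are therefore rare in a system whose ratio $\xi/t$ is nearly maximal. A discharging argument shows that a system of positive excess has many of them. All systems in this section are $5$-planar.

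\subsection{Cutting and repairing}

We first describe the operations for one polygon. Lemma~\ref{lem:surgery} shows that many of them can be carried out together.

Let $R$ be a convex polygon whose corners are vertices. Its sides need not be edges. For a side $s$, let $D_s$ be the closed half-plane bounded by $s$ that does not contain $R$. An \emph{exit} of $s$ is an edge that crosses $s$, and its \emph{target} is its end in $D_s$. The \emph{height} of an exit is the number of edges contained in $D_s$ that cross it, including $s$ if $s$ is an edge. Its \emph{depth} is the same number without $s$. Both depend only on the target. An exit that crosses $\ell$ edges not contained in $D_s$ has height at most $5-\ell$.

To \emph{cut out} $R$, delete its interior and all edges that meet its interior, and make every side an arc of the system. These arcs lie on the boundary of the remaining surface and count as half an arc each, since in the end we double the surface along its boundary. If $R$ has $p$ sides and $x$ edges are deleted, the area drops by $p-2$, and $\xi$ changes by at least
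\begin{equation}\label{eq:cut}
320(p-2)-50p-100x.
\end{equation}

A \emph{repair} of a side regains part of the loss. Its \emph{value} is the gain in $\xi$ over~\eqref{eq:cut}, and its \emph{area} is the change in $t$. Repairs are built from the following three operations.

\textbf{Bonus.} If $s$ has an exit but is not an edge, then~\eqref{eq:cut} underestimates the change by $100$. We add this to whatever else is done at $s$.

\textbf{Removal.} Let $w$ be a target of depth $d$. Cut out the triangle spanned by $s$ and $w$ as well. This deletes $d$ more edges, so it has value at least $320-150-100d=170-100d$ and area $-1$. The two \emph{new sides} may then be repaired in turn. Each of the $d$ edges is an exit of at least one of them.

\textbf{Gadgets.} Select some exits of $s$. Keep their parts between the target and $s$, redrawn as \emph{stubs} that do not cross each other. A stub crosses only the edges counted in its depth. Take two copies of the surface and proceed in one of the following ways. Values and areas are per copy.
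\begin{description}
\item[G1] \emph{The stubs have depth at most $2$. Their targets are distinct and at most three, or they are $u,u,u'$ or $u,u,u',u''$ in this order along $s$.}
Glue the two copies of $s$ together, reversing the direction if a target is repeated. Join the stubs in order. The new edges have distinct pairs of ends and at most $2+1+2$ crossings. The value is $50$ per stub and the area is $0$.
\item[G2] \emph{There are $j\in\{1,2\}$ stubs with distinct targets, of depth at most $4-j$.}
Glue the copies of $s$ to two sides of a new triangle, and extend each stub to the opposite corner. The new edges have at most $(4-j)+1+j$ crossings. The value is $(200j+150-320)/2=100j-85$ and the area is $\frac12$.
\item[G3] \emph{There are two stubs with distinct targets, of depth at most $3$.}
Glue the copies of $s$ to the sides $AB$ and $CD$ of a new quadrilateral $ABCD$ with both diagonals. Extend the stubs at $AB$ to $C$ and those at $CD$ to $A$. These four edges and $BD$ have at most five crossings each. The value is $(600+200-640)/2=80$ and the area is $1$.
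\item[G4] \emph{There are three stubs with distinct targets, of depth at most $4$.}
Glue a new triangle to each copy of $s$, and extend the stubs to its apex. The value is $300+150-320=130$ and the area is $1$.
\end{description}

\begin{lemma}\label{lem:repair}
Consider only exits of height at most $4$. A side $s$ has a repair of value at least
\begin{enumerate}[(a)]
\item $15$, $50$, $85$, $170$, $270$ if it has an exit of height at most $4$, $3$, $2$, $1$, $0$, respectively;
\item $85$ if it has two exits of height at most $3$;
\item $120$ if it has two exits, one of them of height at most $2$;
\item $80$ if it has two exits with distinct targets, and $130$ if it has three;
\item $150$ if it has three exits of height at most $3$, not all with the same target;
\item $200$ if $s$ is an edge and has four exits of height at most $3$, with targets $u,u,u',u''$ in this order.
\end{enumerate}
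These repairs have area at most $1$. The area is positive only for the value $15$, in (d), and in (e) when $s$ is not an edge.
\end{lemma}
\begin{proof}
Suppose that $s$ is not an edge, so that height equals depth. The bonus alone gives the first three values in (a), the value in (b) and the first value in (d). Adding a removal gives the rest of (a). Adding G1, G4 or G3 gives (c), the rest of (d), and (e), respectively.

Now let $s$ be an edge, so that the depth is the height minus one. Then G3 and G4 give (d), and G1 gives (e) and (f).

For (a), use G2 at depth $3$, G1 at depth $2$, and a removal at depth $0$. At depth $1$, a removal has value $70$. The edge it deletes crosses the given exit, so it has height at most $4$ at a new side. This yields $15$ more.

For (c), we may assume that the first exit has depth $1$, and we gain $70$ by a removal. If the second exit has the same target, the deleted edge crosses both exits and has height at most $3$ at a new side. Otherwise the second exit itself crosses a new side, where its height is at most $3$. In both cases (a) yields $50$ more.

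For (b), distinct targets give $100$ by G1. By (c), it remains to treat a common target of depth $2$. A removal has value $-30$ and deletes two edges $g,g'$, each of which crosses both exits. We need $115$ from the new sides.
\begin{itemize}
\item If $g$ or $g'$ crosses both new sides, its two heights sum to at most $3$, and (a) gives $170$.
\item If each crosses one new side and these differ, then $g$ and $g'$ cross. Both have height at most $2$, which gives $85+85$.
\item Otherwise both start at the same end of $s$ and cross the same new side. They have distinct targets and height at most $3$. If that side is an edge, G2 gives $115$. If not, the bonus and G3 give $180$.\qedhere
\end{itemize}
\end{proof}

We call $R$ \emph{reducible} if cutting it out and applying repairs from Lemma~\ref{lem:repair} does not decrease $\xi$ and decreases $t$ by at least $1$.

\subsection{Three pairwise crossing edges}

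\begin{lemma}\label{lem:hex}
The hexagon spanned by a triple is reducible.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_6$ be the corners and $s_i=v_iv_{i+1}$ the sides, with indices modulo $6$. We call the edges $v_iv_{i+3}$ of the triple \emph{diagonals}. The other edges that meet the interior are \emph{intruders}. Every intruder crosses a diagonal, so there are $X\le9$ of them, and all exits have height at most $4$. Let $\gamma_i$ be the value of the repair of $s_i$. By~\eqref{eq:cut} we need $\sum\gamma_i\ge100X-680$. This is trivial for $X\le6$, and it asks for
\[20,\quad120,\quad220\qquad\text{if }X=7,\ 8,\ 9.\]
We use the value $15$ only for $X=7$, on at most two sides. Every other repair of positive area has value at least $80$, so three of those always suffice. Thus the area drops by at least $4-3$.

An intruder is \emph{short}, \emph{half} or \emph{through} if it crosses zero, one or two sides. If it crosses only one diagonal, it cuts off a single corner $v_i$, possibly ending at $v_{i-1}$ or $v_{i+1}$. Let $A_i$ be the set of intruders that cut off $v_i$, and let $\alpha_i=|A_i|$. Then $A_i$ has at most one short edge, and $\alpha_i+\alpha_{i+3}\le3$. For $X=9$, every intruder lies in some $A_i$ and all these sums equal $3$.

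An edge of $A_i$ that does not cross the side $v_iv_j$, where $j=i\pm1$, ends at $v_j$ and crosses all edges of $A_j$. So let $\{j,j'\}=\{i-1,i+1\}$, and let $h\in A_i$ be a half edge that ends at $v_j$. It is an exit of $s=v_iv_{j'}$, and
\begin{equation}\label{eq:height}
\operatorname{height}(h)\le4-\alpha_j-|\{g\in A_{j'}: g\text{ is not an exit of }s\}|.
\end{equation}
If $h$ is the only exit of $s$, this bound is $4-\alpha_{i-1}-\alpha_{i+1}$. Below, the letters (a)--(f) refer to Lemma~\ref{lem:repair}.

The two heights of a through edge sum to at most $4$. By (a), its two sides give at least $220$, unless both heights are $2$, in which case they give $170$.

Put $\Gamma_i=\gamma_{i-1}+\gamma_i$. We note that
\begin{equation}\label{eq:two}
\Gamma_i\ge80\quad\text{if $A_i$ contains two edges that are not short.}
\end{equation}
For a through edge we have just seen this. Two half edges at the same side have distinct targets, so (d) applies. Two half edges at different sides cross and give $50+50$.

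\medskip\noindent\emph{Case 1: There is a through edge $g$.}
We are done unless $X=9$ and both heights of $g$ are $2$. Then $g$ crosses no intruder. Say $g\in A_1$. All edges of $A_2$ are exits of $s_1$, and all edges of $A_6$ are exits of $s_6$. If $\alpha_2,\alpha_6\ge1$, then (c) gives $120+120$. Otherwise, by symmetry, $\alpha_2=0$ and $\alpha_5=3$. Then $\Gamma_1+\Gamma_5\ge170+80$ by~\eqref{eq:two}.

From now on there is no through edge.

\medskip\noindent\emph{Case 2: $X=7$.}
We are done if two sides have exits, if an exit has height at most $3$, or if a side has two targets. Otherwise all $k$ half edges have height $4$ and the same target. Each crosses only one diagonal, so by~\eqref{eq:height} it ends at a corner $v_j$ with $\alpha_j=0$. These $k$ corners are distinct. Hence there are at most $6-k$ short edges, contradicting $X=7$.

\medskip\noindent\emph{Case 3: $X=8$, and an intruder $g$ crosses two diagonals.}
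By symmetry, $g$ ends at $v_1$ and crosses $s_3$. The other seven intruders cross one diagonal each, and $\alpha_1+\alpha_4=3$. Let $k$ be the number of exits of $s_3$ in $A_4$. The other $3-k$ edges of $A_1\cup A_4$ cross $g$, so $g$ has height at most $k$. Thus $\gamma_3\ge170$ for $k\le1$, and $\gamma_3\ge120$ for $k=2$ by (c). For $k=3$, the three exits end at $v_5$ and have distinct targets, so $\gamma_3\ge130$.

\medskip
In the remaining cases every intruder lies in some $A_i$, and all sums $\alpha_i+\alpha_{i+3}$ are at least $2$. Call $i$ \emph{big} if $\alpha_i\ge2$; then $A_i$ contains a half edge. For big $i$ we claim that
\begin{equation}\label{eq:big}
\Gamma_i\ge80\ \text{ if $\alpha_i=3$ or $\alpha_{i-1}+\alpha_{i+1}\ge2$},\qquad
\Gamma_i\ge50\ \text{ if $\alpha_{i-1}+\alpha_{i+1}=1$}.
\end{equation}
By~\eqref{eq:two}, we may assume that $A_i$ consists of a short edge and one half edge $h$. If $h$ is the only exit of its side, use~\eqref{eq:height} and (a). If there is a second exit with another target, use (d). If there is a second exit with the same target, the two exits end at opposite corners $v_j,v_{j+3}$. Since $\alpha_j+\alpha_{j+3}\ge1$, their common height is at most $3$, and (b) applies.

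\medskip\noindent\emph{Case 4: $X=8$.}
Two diagonals are crossed by three intruders, and each of them has a big end. By symmetry, these ends are $1,2$ or $1,3$.
\begin{itemize}
\item \emph{Case 4.1: $1$ and $2$ are big, and $\alpha_3+\alpha_6=2$.}
Suppose a half edge of $A_2$ ends at $v_1$. Then $\gamma_2\ge85$ by~\eqref{eq:height}. This edge crosses a half edge of $A_1$, which gives $50$ at another side, and we are done. By symmetry, we may assume that all half edges of $A_1\cup A_2$ are exits of $s_1$. If one has height at most $2$, use (c). Otherwise~\eqref{eq:height} forces $\alpha_3=\alpha_6=1$, and neither $A_1$ nor $A_2$ has a short edge. So $s_1$ has four exits of height at most $3$. Those in $A_1$ have distinct targets, and (e) gives $150$.
\item \emph{Case 4.2: $1$ and $3$ are big, and $\alpha_2+\alpha_5=2$.}
We are done if~\eqref{eq:big} gives $80$ for both. So by symmetry, $\alpha_1=2$, $\alpha_4=1$ and $\alpha_2+\alpha_6\le1$. If $\alpha_2=1$, then $\alpha_6=0$ and $\alpha_3=3$, so $\Gamma_1+\Gamma_3\ge50+80$. If $\alpha_2=0$, then $5$ is big and $\Gamma_3,\Gamma_5\ge50$. Moreover, $\Gamma_3\ge80$ if $\alpha_6=0$, and $\Gamma_5\ge80$ if $\alpha_6=1$.
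\end{itemize}

\noindent\emph{Case 5: $X=9$.}
By symmetry, the big indices are $1,2,3$ or $1,3,5$.
\begin{itemize}
\item \emph{Case 5.1: $1,2,3$ are big.}
By symmetry, a half edge $h\in A_2$ ends at $v_3$. We have $\Gamma_3\ge80$, so $\gamma_1\ge140$ suffices. This holds if $h$ has height at most $1$. Otherwise~\eqref{eq:height} shows that $\alpha_3=2$ and that all edges of $A_1$ are exits of $s_1$. They have distinct targets, and their height is at most $3$ because $\alpha_6=1$. Together with $h$, they give $150$ by (e).
\item \emph{Case 5.2: $1,3,5$ are big.}
If $\alpha_1=\alpha_3=\alpha_5$, then~\eqref{eq:big} gives $3\cdot80$. Otherwise, by symmetry, $(\alpha_1,\dots,\alpha_6)$ is $(3,1,2,0,2,1)$ or $(3,1,3,0,2,0)$. The edge $h\in A_2$ is not short, as it would have at least six crossings. By~\eqref{eq:height}, it has height at most $2$ and is not the only exit of its side, so $\Gamma_2\ge120$. In the first pattern, likewise $\Gamma_6\ge120$. In the second, $h$ has height at most $1$ and, by symmetry, is an exit of $s_1$. Then $\gamma_1+\Gamma_3\ge170+80$.\qedhere
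\end{itemize}
\end{proof}

\subsection{Quasi-planar systems}

Now let the system be quasi-planar. No three edges pass through one point, so the arcs cut $\Sigma$ into faces bounded by uncrossed segments. For a face $\varphi$, let $|\varphi|$ be its number of sides and $v(\varphi)$ its number of corners at punctures, both with multiplicity. A face that is a disk lifts to a convex polygon. We call it an \emph{$x$-triangle}, \emph{$x$-quadrilateral} or \emph{$x$-pentagon} if $v(\varphi)=x$ and $|\varphi|=3$, $4$ or $5$. There are no $0$-triangles. A face is \emph{large} if it is not a disk or if $|\varphi|+v(\varphi)\ge6$.

Starting from a $1$-triangle, walk between the two edges at its vertex through $0$-quadrilaterals until another kind of face is reached. This walk is the \emph{wedge} of the triangle, and the last face is its \emph{supplier}. A supplier is not a $1$-triangle, since two edges cannot share both ends. It has a side between two crossings, so it is a $1$-quadrilateral, a $0$-pentagon or large. Each side of a face ends at most one wedge. A \emph{star} is a $0$-pentagon that supplies five $1$-triangles.

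A \emph{fan} is a maximal sequence of consecutive $1$-triangles at a vertex $v$, and its \emph{size} is the number $r$ of these triangles. Its $r+1$ edges at $v$ are first crossed by the same edge, the \emph{base}. Thus $r\le4$, and the fan is \emph{full} if $r=4$. The two faces at $v$ next to the fan are its \emph{flanks}. A flank is a $2$-triangle, a $1$-quadrilateral or large. If it is a $1$-quadrilateral, the base has a further crossing, so $r\le3$.

For a full fan at $v$, we write $e=ab$ for the base and $f_i=vw_i$ for the five edges. Here $v,a,w_1,\dots,w_5,b$ appear in this cyclic order, and we order the vertices from $a$ to $b$ accordingly. Suppose that $aw_3$ and $bw_2$ are edges. Then
\begin{equation}\label{eq:f2}
f_2\text{ is crossed by $e$, by $aw_3$, and by at most one further edge.}
\end{equation}
Indeed, the ends $x,y$ of a further edge satisfy $a\le x<w_2<y\le b$. If $x=a$, then $y<b$. If $x\ne a$, then $y\le w_3$, as otherwise the edge forms a triple with $f_2$ and $aw_3$. In both cases it crosses $bw_2$, which is already crossed by $f_3,f_4,f_5$ and $aw_3$. We call the fan a \emph{kite} if this further edge exists and is not incident to $a$.

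\begin{lemma}\label{lem:kite}
For a kite in a quasi-planar system, the quadrilateral $vaw_2w_3$ is reducible.
\end{lemma}
\begin{proof}
The diagonals are $f_2$ and $aw_3$. Denote the sides $aw_2$, $w_2w_3$ and $w_3v=f_3$ by $s$, $s'$ and $s''$. Let $g$ be the further edge in~\eqref{eq:f2}. It is an exit of $s$, and it either ends at $w_3$ or crosses $s'$.

The diagonal $aw_3$ is crossed by $f_1$, $f_2$, $bw_2$ and $\eta\le2$ other edges, which we call $h$-edges. An $h$-edge crosses neither $e$ nor $f_2$. So it is an exit of $s''$ with target at most $b$, and it either ends at $w_2$ or crosses $s'$. In total $6+\eta$ edges are deleted, and by~\eqref{eq:cut} we need the value $160+100\eta$. All repairs below have area at most $0$.

The exits $f_1,g$ of $s$ and the exits $e,bw_2$ of $s''$ have height at most $3$. Indeed, $f_1$ crosses $e$ and $aw_3$, the edge $g$ crosses $f_2$ and $bw_2$, the edge $e$ crosses $f_1$ and $f_2$, and $bw_2$ crosses $aw_3$ and $g$. By Lemma~\ref{lem:repair}(b), $s$ and $s''$ give $85$ each. This settles $\eta=0$, so let $\eta\ge1$.

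\medskip\noindent\emph{Case 1: $g$ ends at $w_3$.}
Then $g$ crosses all $h$-edges. So $s$ gives $120$ for $\eta=1$ and $170$ for $\eta=2$, and we need another $140$ or $190$, respectively. If all $h$-edges end at $w_2$, they have distinct targets smaller than $b$ and height at most $3$. Then $s''$ gives $150$ or $200$ by Lemma~\ref{lem:repair}(e) and (f). Otherwise some $h$-edge crosses $s'$ and $s''$. Its two heights sum to at most $3$, and its height at $s''$ is at least $1$. So one of these sides gives $170$ and the other at least $85$.

\medskip\noindent\emph{Case 2: $g$ crosses $s'$.}
As $s''$ gives $85$, it suffices to obtain $275$ from $s$ and $s'$. The two heights of $g$ sum to at most $3$. If one is $0$, we get $270+50$. If both are $1$, we get $170+170$. Otherwise they are $1$ and $2$, and $g$ crosses no $h$-edge. Then no $h$-edge ends at $w_2$, so both $s$ and $s'$ have two exits, and we get $170+120$.
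\end{proof}

\begin{lemma}\label{lem:discharge}
A quasi-planar system with $\kappa$ kites has $\xi\le12\kappa$.
\end{lemma}
\begin{proof}
\textbf{Charging:}
Give each face the charge
\[\ch(\varphi)=160\bigl(|\varphi|+v(\varphi)-4\chi(\varphi)\bigr)-50\,v(\varphi).\]
If there are $c$ crossings, then $\sum|\varphi|=2m+4c$, $\sum v(\varphi)=2m$ and $\chi(\Sigma)=c-(m+2c)+\sum\chi(\varphi)$. So the total charge is $320t-100m=-\xi$. The faces that are not large have the following charges.
\begin{center}
\begin{tabular}{ccccc}
$1$-triangle & $2$-triangle & $0$-quadrilateral & $1$-quadrilateral & $0$-pentagon\\\hline
$-50$ & $60$ & $0$ & $110$ & $160$
\end{tabular}
\end{center}
A large face has charge at least $50|\varphi|$, so it can pay $50$ through each side.

\medskip\textbf{Discharging:}
We move charge until no face is negative. Full fans may take on debts, and in the end only kites keep one, of at most $12$ each. This proves the lemma.

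\smallskip\noindent\emph{Step 1.} Each $1$-triangle receives $32$ from its supplier.

\smallskip\noindent\emph{Step 2.} Each flank of a fan of size $r$ pays $9$ to each of its $r$ triangles.

Now all $1$-triangles have charge $0$. For a $2$-triangle or a $1$-quadrilateral, let $r,r'$ be the sizes of the two fans it flanks, with size $0$ for a missing fan. A $2$-triangle has $60-9(r+r')$ left, and a $1$-quadrilateral has at least $46-9(r+r')$ left.

\smallskip\noindent\emph{Step 3.} Let $\varphi$ be a negative $1$-quadrilateral, $v$ its vertex, and $y$ the corner opposite to $v$. It receives $8$ from the face $\varphi'$ that lies opposite to it at the crossing $y$.

Here $\varphi$ supplies two triangles, has $r=r'=3$, and has charge $-8$. The two edges through $y$ are the bases of its fans, so all their other crossings are with edges at $v$. Hence they continue from $y$ without crossings to two vertices of $\varphi'$. The two triangles supplied by $\varphi$ are therefore adjacent to both $\varphi$ and $\varphi'$, and each is a fan of size $1$. So $\varphi'$ is either a $2$-triangle with $42$ left, or it is large and pays $9+8$ through one of its sides at $y$.

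\smallskip\noindent\emph{Step 4.} Call a $2$-triangle \emph{heavy} if $r+r'\ge7$. If $\{r,r'\}=\{3,4\}$, its full fan takes over the deficit of $3$ as a debt. If $r=r'=4$, each of its fans takes over $6$. If a full fan has exactly one heavy flank, its other flank pays the debt.

That other flank is either a $2$-triangle with fan sizes $4$ and at most $2$, which has at least $6$ left, or it is large and pays at most $36+6$ through this side.

\smallskip
It remains to treat a full fan $F$ with two heavy flanks. Its debt is at most $12$. We use the notation $v,a,b,e,f_i,w_i$ from above. The flanks of $F$ also flank a fan $F_a$ at $a$ with base $f_1$ and a fan $F_b$ at $b$ with base $f_5$, both of size at least $3$. So the first four edges crossing $f_1$, seen from $v$, are $e,ay_1,ay_2,ay_3$ with $b>y_1>y_2>y_3>w_1$. Let $bz$ be the second edge crossing $f_5$.

Let $T_a\in F_a$ and $T_b\in F_b$ be the triangles with a side on $e$. For $1\le i\le4$, let $\varphi_i$ be the face that touches $e$ between $f_i$ and $f_{i+1}$ on the side away from $v$. No $\varphi_i$ is a $1$-triangle. The wedges of $T_a$ and $T_b$ run along $e$. Their suppliers are the first and the last $\varphi_i$ that is not a $0$-quadrilateral. If one of the two is a star, its second wedge along $e$ leads to the other triangle, so it supplies both.

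\smallskip\noindent\emph{Step 5.} If no star supplies $T_a$ and $T_b$, then $F$ receives $6$ from the supplier of $T_a$ and $6$ from the supplier of $T_b$.

Each wedge is used at most once in this step. Indeed, $F_a$ has size at least $3$, so $T_a$ is next to only one flank of $F_a$, and this flank determines $F$. A $0$-pentagon that is not a star thus pays at most $4\cdot38\le160$ in total.

Suppose that the supplier $\varphi_i$ of $T_a$ is a $1$-quadrilateral. Then its vertex is $w_{i+1}$, and $f_{i+1}$ is crossed only by $e$. Hence $i\le3$, and the neighbour of $\varphi_i$ across $f_{i+1}$ is $\varphi_{i+1}$, which is not a $1$-triangle. So $r+r'\le3$, and $\varphi_i$ has at least $19$ left after Step~2. It pays at most $12$ in Step~5. The same holds for $T_b$.

\smallskip
Now let a star $\varphi_i$ supply $T_a$ and $T_b$. Its sides lie on $e,f_i,ay_1,bz,f_{i+1}$, and two of its other wedges show that $z=w_i$ and $y_1=w_{i+1}$. If $i=1$, then $bw_1$ crosses the seven edges $f_2,\dots,f_5,ay_1,ay_2,ay_3$, which is impossible. By symmetry $i\ne4$. After exchanging $a$ and $b$ if necessary, we have $i=2$. So $aw_3$ and $bw_2$ are edges.

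\smallskip\noindent\emph{Step 6.} If $F$ is not a kite, its debt is paid by the supplier $\psi$ of its triangle between $f_1$ and $f_2$.

By~\eqref{eq:f2}, the last edge crossing $f_2$ is then $ay_j$ with $j\in\{1,2\}$. The face $\psi$ has the vertex $w_2$ and consecutive sides on $f_2$, $ay_j$, $f_1$ and $ay_{j+1}$. If $\psi$ is large, it pays at most $32+6+12=50$ for this wedge.

Otherwise $\psi$ is a $1$-quadrilateral and $y_{j+1}=w_2$. A fan that $\psi$ flanks along $aw_2$ has its vertex at $w_2$ and base $f_1$. Its size is at most $1$, and it is missing if $F_a$ is full. So after Step~2, $\psi$ has at least $10$ left, and at least $19$ if $F_a$ is full. In particular, it is not involved in Step~3.

We check the other payments of $\psi$. A wedge used in Step~5 runs along the base of a full fan. The wedges of $\psi$ run along $f_1$, $f_2$, $ay_j$ and $aw_2$. The edges $f_2$ and $aw_2$ have fewer than five crossings, and $ay_j$ is crossed by $f_1$ and $bw_2$, which have no common end. The edge $f_1$ is the base of a full fan only if $F_a$ is full. So $\psi$ pays at most $6$ in Step~5, and only if $F_a$ is full.

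The second wedge of $\psi$ belongs to $F_a$. If $F_a$ is full and has two heavy flanks, it is settled in Step~5, because one of the two suppliers considered there is $\psi$, which is not a star. So $\psi$ pays only once in Step~6. If $F_a$ is full, it pays at most $6+12\le19$ after Step~2. If not, the debt of $F$ is at most $3+6\le10$.

Stars pay exactly $160$, and large faces pay at most $50$ per side. So no face is negative, and only kites are left with a debt.
\end{proof}

\subsection{Proof of the upper bound}

By Lemma~\ref{lem:cover}, the supremum $\lambda$ of $\xi/t$ over all $5$-planar systems is finite. Assume for a contradiction that $\lambda>0$. The \emph{sites} of a system are its triples if it has any, and its kites otherwise. By Lemmas~\ref{lem:hex} and~\ref{lem:kite}, each site has a reducible polygon, whose two or three \emph{diagonals} are pairwise crossing edges.

\begin{lemma}\label{lem:surgery}
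There is an absolute constant $C$ such that every system with $\sigma$ sites satisfies $\xi\le\lambda(t-\sigma/C)$.
\end{lemma}
\begin{proof}
A finite cover multiplies $\xi$, $t$ and $\sigma$ by its degree. So we may assume the conclusion of Lemma~\ref{lem:cover} with $r=20$. Call two sites \emph{close} if they have diagonals at distance at most $10$. No site is close to a translate of itself. The crossing graph has maximum degree at most $5$, so each site is close to fewer than $C$ others, for an absolute constant $C$. Greedily choose at least $\sigma/C$ orbits of sites such that no two chosen sites are close. Fix their repairs, in the same way throughout each orbit.

For a chosen site, let $R^+$ be its polygon together with the triangles removed by its repairs. In Lemma~\ref{lem:repair}, removals are nested at most twice. So every edge that is deleted or crossed by a stub has distance at most $4$ from a diagonal, and no edge is affected by two sites.

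The polygons $R^+$ have disjoint interiors. To see this, take the diagonals of one site and the exits that lead to the apexes of its removed triangles. These edges form a connected set whose convex hull contains $R^+$. They avoid the interior of any other chosen polygon, so they all lie beyond a single side of it. If two of the polygons share a side, this side has no exit. We discard it, which costs at most the $50+50$ already accounted for.

Now cut out all polygons $R^+$ from $\Sigma$. Take two copies of the result, attach the gadgets, and double along the remaining boundary. Every piece can be triangulated using its punctures, so we obtain a surface in our sense, possibly empty. Each curve on it has at most five crossings. For new curves we checked this with the gadgets. An old curve is crossed by a stub only in place of the exit from which the stub came.

The universal cover of the new surface consists of convex pieces, glued along sides in a tree-like way. Each lifted curve either lies in one piece or crosses exactly one glued side. In the latter case its ends lie strictly on opposite sides of that side. The curves within one piece have distinct pairs of ends, and so do the curves across one side. Hence all curves are essential and pairwise non-homotopic, and they define a $5$-planar system.

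By reducibility, this system has excess $\xi'\ge4\xi$ and area $t'\le4(t-\sigma/C)$. The claim follows from $\xi'\le\lambda t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon>0$, and choose a system with $\lambda t-\xi\le\varepsilon t$. By Lemma~\ref{lem:surgery}, it has at most $C\varepsilon t/\lambda$ triples. Delete one arc for each of them. This leaves a quasi-planar system on the same surface, whose excess $\xi'$ satisfies
\[\lambda t-\xi'\le\varepsilon't,\qquad\text{where }\varepsilon'=(1+100C/\lambda)\,\varepsilon.\]
By Lemma~\ref{lem:surgery} again, the new system has at most $C\varepsilon't/\lambda$ kites. So $\xi'\le12C\varepsilon't/\lambda$ by Lemma~\ref{lem:discharge}. Therefore $\lambda\le(1+12C/\lambda)\,\varepsilon'$, which is false for small $\varepsilon$. Hence $\lambda\le0$.

A non-homotopic $5$-planar drawing on $n$ vertices defines a $5$-planar system of area $2n-4$. So it has at most $3.2(2n-4)=6.4(n-2)$ edges.
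\end{proof}

\section{Further applications}\label{sec:appl}

\begin{theorem}
An outer $5$-planar graph on $n\ge3$ vertices has at most $3.7n-6.4$ edges. This is tight for $n\equiv2\pmod{10}$.
\end{theorem}
\begin{proof}
Draw all $n$ edges between consecutive vertices along the boundary of the disk, adding those that are missing. Reflect the other edges to the outside. The result is a non-homotopic $5$-planar multigraph with at least $2m-n$ edges. So $2m-n\le6.4(n-2)$ by Theorem~\ref{thm:main}. Theorem~\ref{thm:multi} shows tightness.
\end{proof}

The next bound lowers the constant $\frac{266}{9}\approx29.56$ of~\cite{BFKP} to $\frac{1303}{45}\approx28.96$. For large $m/n$, the inequalities of~\cite{Hun} are stronger.

\begin{corollary}
A simple graph $G$ with $n\ge3$ vertices and $m$ edges has crossing number $cr(G)\ge6m-\frac{1303}{45}(n-2)$.
\end{corollary}
\begin{proof}
In a crossing-minimal drawing, delete edges with at least six crossings one at a time, as long as possible. By Theorem~\ref{thm:main}, $m_0\le6.4(n-2)$ edges remain. B\"ungener and Kaufmann~\cite{BK} showed that a graph with $n\ge3$ vertices and $m_0$ edges has crossing number at least $5m_0-\frac{203}{9}(n-2)$. So $cr(G)\ge6(m-m_0)+5m_0-\frac{203}{9}(n-2)$, and the claim follows.
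\end{proof}

\section{Conclusions and Open Problems}

We have determined the edge density of non-homotopic $5$-planar multigraphs and of outer $5$-planar graphs. The following questions remain.

\begin{itemize}
\item What is the leading constant for simple $5$-planar graphs? It lies between $6.3$ and $6.4$. Our operations do not preserve the absence of parallel edges, so an upper bound below $6.4$ needs a further idea.
\item Is every multigraph with $6.4(n-2)$ edges and a non-homotopic $5$-planar drawing composed of dodecagons as in Theorem~\ref{thm:multi}?
\item Can cutting and repairing settle $k=6$? There, non-homotopic multigraphs with $7(n-2)$ edges are known~\cite{BFKP}.
\end{itemize}

\end{document}
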